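\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Neumann Aharonov-Bohm eigenvalues with a pole near the boundary]
{Neumann Aharonov-Bohm eigenvalues with a pole near the boundary:
a short proof of the logarithmic splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Neumann eigenvalues of a planar Aharonov-Bohm operator
whose pole lies at a small distance $d$ from the boundary. Felli,
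Roychowdhury, and Siclari proved that, of the branches issuing from an
eigenvalue of the Neumann Laplacian, only the highest can move at order
$|\log d|^{-1}$, and they computed its leading term. We give a short proof
of their theorem, based on explicit test functions and the divergence
theorem. The proof applies to every non-integer circulation and gives a
remainder of order $|\log d|^{-2}$, uniformly along the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Neumann spectrum of the operator
$(i\nabla+A_a)^2$, where
\[
 A_a(x)=\kappa\,\frac{(-(x_2-a_2),\,x_1-a_1)}{|x-a|^2},
 \qquad x\in\R^2\setminus\{a\},
\]
is the Aharonov-Bohm potential \cite{AB} of an infinitely thin solenoid
placed at $a=(a_1,a_2)$, with a fixed circulation $\kappa\in\R\setminus\Z$.
We assume that
\begin{gather}
 \Omega\subset\R^2\text{ is a bounded, simply connected Lipschitz domain},
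 \label{eq:Omega}\\
 p\in L^\infty(\Omega,\R)\quad\text{and}\quad
 \operatorname{ess\,inf}_\Omega p>0.\label{eq:p}
\end{gather}
Given $a\in\Omega$, and writing $\nu$ for the exterior unit normal, we
compare the problem
\begin{equation}\label{eq:Ea}\tag{$E^a$}
 \begin{cases}
 (i\nabla+A_a)^2\psi=\lambda p\psi,&\text{in }\Omega,\\
 (i\nabla+A_a)\psi\cdot\nu=0,&\text{on }\partial\Omega,
 \end{cases}
\end{equation}
with its non-magnetic counterpart
\begin{equation}\label{eq:E}\tag{$E$}
 \begin{cases}
 -\Delta u=\lambda pu,&\text{in }\Omega,\\
 \partial_\nu u=0,&\text{on }\partial\Omega,
 \end{cases}
\end{equation}
in the limit $d_a:=\dist(a,\partial\Omega)\to0$.

Most of the work on moving poles concerns Dirichlet conditions. There the
eigenvalues depend continuously on the poles \cite{BNNT,Lena}, and a pole
tending to the boundary produces a variation that decays like a power of
$d_a$ \cite{AFNN,NNT}. Logarithmic rates occur when two poles collide
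\cite{AFHL,AFL}; see \cite{FNOS,FNS} for collisions of several poles.
For Neumann conditions, geometric eigenvalue bounds can be found in
\cite{CPS,CS}. The limit $d_a\to0$ was analyzed, for $\kappa=1/2$, by Felli,
Roychowdhury, and Siclari \cite{FRS}. Our purpose is to give a simpler proof
of their main theorem.

Both problems are understood in the weak sense. Problem \eqref{eq:E} is
posed in $H^1(\Omega)$, while \eqref{eq:Ea} is posed in
\[
 H^{1,a}(\Omega)=\big\{\phi\in H^1(\Omega,\C):
 \phi/|\cdot-a|\in L^2(\Omega,\C)\big\}
\]
and means that $q_a(\psi,\phi)=\lambda(\psi,\phi)$ for all
$\phi\in H^{1,a}(\Omega)$, where
\[
 q_a(\psi,\phi)=\int_\Omega(i\nabla+A_a)\psi\cdot
 \overline{(i\nabla+A_a)\phi}\,dx,
 \qquad (\psi,\phi)=\int_\Omega p\,\psi\overline\phi\,dx.
\]
We write $\lambda_1^a\le\lambda_2^a\le\dots$ and
$\lambda_1\le\lambda_2\le\dots$ for the eigenvalues of \eqref{eq:Ea} and
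\eqref{eq:E}, counted with multiplicity. The starting point is the
convergence of the former to the latter, cf.\ \cite[Proposition 1.1]{FRS}.

\begin{proposition}\label{p:stability}
If \eqref{eq:Omega}--\eqref{eq:p} hold, then $\lambda_k^a\to\lambda_k$ as
$d_a\to0$, for every $k\ge1$.
\end{proposition}

On the way to the main theorem we obtain the following rate, to be compared
with the bound $O(|\log d_a|^{-1/2})$ of \cite[Theorem 1.2]{FRS}. The role
of simple connectedness is explained in Remark \ref{r:annulus}.

\begin{theorem}\label{t:rate}
If \eqref{eq:Omega}--\eqref{eq:p} hold, then
$\lambda_k^a-\lambda_k=O(|\log d_a|^{-1})$ as $d_a\to0$, for every $k\ge1$.
\end{theorem}

Now let $\lambda_n$ have multiplicity $m$, that is,
\begin{equation}\label{eq:mult}
 \lambda_{n-1}<\lambda_n=\dots=\lambda_{n+m-1}<\lambda_{n+m},
\end{equation}
the first inequality being omitted if $n=1$. We denote by $P_a$ any point of
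$\partial\Omega$ with $|a-P_a|=d_a$.

\begin{theorem}\label{t:main}
Let $\Omega$ be a Jordan domain of class $C^{1,\alpha}$, $0<\alpha<1$, and
assume \eqref{eq:p} and \eqref{eq:mult}. Let $u_n,\dots,u_{n+m-1}$ be real
eigenfunctions of \eqref{eq:E} for $\lambda_n$, orthonormal with respect to
$(\cdot,\cdot)$. Then, as $d_a\to0$,
\begin{align}
 \lambda^a_{n+m-1}&=\lambda_n+
 \frac{\pi\sum_{j=1}^m u_{n+j-1}^2(P_a)}{|\log d_a|}
 +O\bigg(\frac1{|\log d_a|^2}\bigg),\label{eq:top}\\
 \lambda^a_{n+j-1}&=\lambda_n+O\bigg(\frac1{|\log d_a|^2}\bigg)
 \qquad\text{for }1\le j\le m-1.\label{eq:others}
\end{align}
In particular, if $a_0\in\partial\Omega$, then, as $a\to a_0$,
\begin{equation}\label{eq:fixed}
 \begin{aligned}
 \lambda^a_{n+m-1}&=\lambda_n+
 \frac{\pi\sum_{j=1}^m u_{n+j-1}^2(a_0)}{|\log d_a|}
 +o\bigg(\frac1{|\log d_a|}\bigg),\\
 \lambda^a_{n+j-1}&=\lambda_n+o\bigg(\frac1{|\log d_a|}\bigg)
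 \qquad\text{for }1\le j\le m-1.
 \end{aligned}
\end{equation}
\end{theorem}

For $\kappa=1/2$, statement \eqref{eq:fixed} is \cite[Theorem 1.4]{FRS}. It
shows that the highest branch separates from the others whenever some
eigenfunction for $\lambda_n$ is nonzero at $a_0$. Similar expansions are
known for small Dirichlet holes \cite{Flucher} and for small Dirichlet
windows in a Neumann boundary \cite{AKKL}.

In \cite{FRS} the eigenvalue variation is expressed through a minimization
problem on a slit domain. The minimum is then evaluated by flattening the
boundary conformally, comparing with half-ellipses, and solving an auxiliary
problem with a singular weight by means of elliptic coordinates and Bessel
functions. None of these steps is needed here. We work directly with the
functions
\[
 J_au=e^{i\Theta_a}\chi_a u,\qquad
 \chi_a(x)=\frac1{|\log(2d_a)|}\log^+\frac{|x-P_a|}{2d_a},
\]
where $u$ is an eigenfunction of \eqref{eq:E} and $\Theta_a$ is a primitive
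of $A_a$. The point of the proof is that $J_au$ solves \eqref{eq:Ea} up to
an error $O(|\log d_a|^{-1})$ in the dual of the energy space, although
$\|\nabla\chi_a\|_{L^2}$ has the larger order $|\log d_a|^{-1/2}$. Indeed,
$\chi_a$ is harmonic where it is positive, so the divergence theorem turns
the main part of the error into boundary integrals, which are easy to bound
(Lemma \ref{l:key}). Since the error affects the eigenvalues only
quadratically, their leading terms can be read off from
$\int_\Omega|\nabla\chi_a|^2|u|^2\,dx$.

Test functions of this kind, and the energy identity \eqref{eq:energy}, were
used by Abatangelo, Felli, and L\'ena \cite[Section 2]{AFL} for two
colliding poles. There they give an upper bound, and the lower bound comes
from a study of nodal lines. The quadratic dependence on the error is the
classical Temple--Kato principle \cite{Kato}. It also underlies the lemma on
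small eigenvalues of Colin de Verdi\`ere \cite{CdV} used in \cite{FRS}, and
versions with dual energy norms appear in \cite{CDMSV,Grubisic}. We prove
the version we need in Proposition \ref{p:expansion}. No result of
\cite{FRS} is used.

Section \ref{s:prelim} introduces the test functions and two inequalities
that are uniform in the pole. Proposition \ref{p:stability} is proved in
Section \ref{s:stability}, Theorem \ref{t:rate} in Section
\ref{s:expansion}, and Theorem \ref{t:main} in Section \ref{s:main}.
Appendix \ref{s:appendix} states the two standard results that we quote,
besides basic facts on Sobolev spaces and the min-max principle.

\section{Preliminaries}\label{s:prelim}

From now on \eqref{eq:Omega}--\eqref{eq:p} are in force and $d_a$ is small.
Denoting by $D(x,t)$ the open disk with center $x$ and radius $t$, we set
\[
 r=|x-P_a|,\qquad L=|\log(2d_a)|,\qquad D_a=D(P_a,2d_a),\qquad
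 \Omega_a=\Omega\setminus\overline{D_a}.
\]
Note that $D(a,d_a)\subset\Omega\cap D_a$. We also write
$\|\phi\|^2=(\phi,\phi)$ and $\|\phi\|_a^2=q_a(\phi,\phi)+\|\phi\|^2$.
Constants, including those implied by $O(\cdot)$, never depend on $a$.

\subsection{Gauge transformation and test functions}

Let $S_a\subset D_a$ be the closed segment from $a$ to $P_a$. A closed curve
in $\Omega\setminus S_a$ has the same winding number around $a$ as around
$P_a$. This number is zero, because $\Omega$ is simply connected and
$P_a\notin\Omega$. Hence $A_a=\nabla\Theta_a$ for a smooth real function
$\Theta_a$ on $\Omega\setminus S_a$, and
\begin{equation}\label{eq:gauge}
 (i\nabla+A_a)(e^{i\Theta_a}v)=ie^{i\Theta_a}\nabla v
 \quad\text{in }\Omega\setminus S_a.
\end{equation}
The function $\chi_a=1+L^{-1}\log\max\{r,2d_a\}$ vanishes in $D_a$ and
satisfies
\begin{equation}\label{eq:chi}
 |\chi_a-1|\le\frac{|\log r|}{L},\qquad
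 \nabla\chi_a=\frac{x-P_a}{Lr^2}\ \text{ in }\Omega_a,\qquad
 \int_\Omega|\nabla\chi_a|^2\,dx=O(L^{-1}).
\end{equation}
As $A_a$ is bounded outside $D_a$, the functions $e^{\pm i\Theta_a}\chi_a$,
set equal to zero on $S_a$, belong to $W^{1,\infty}(\Omega)$. Therefore
$J_au=e^{i\Theta_a}\chi_au$ defines a linear map
$J_a:H^1(\Omega,\C)\to H^{1,a}(\Omega)$.

By Lemma \ref{l:reg}, there are $s>2$ and $\beta>0$ such that every
eigenfunction $u$ of \eqref{eq:E} satisfies
\begin{equation}\label{eq:reg}
 u\in W^{1,s}(\Omega)\subset C^{0,\beta}(\overline\Omega).
\end{equation}
Since $\log r$ is bounded in $L^t(\Omega)$ for every $t<\infty$,
\eqref{eq:chi} and H\"older's inequality give
\begin{equation}\label{eq:approx}
 \|\chi_au-u\|=O(L^{-1}),\qquad
 \|\nabla(\chi_au-u)\|_{L^2(\Omega)}=O(L^{-1/2}).
\end{equation}
These bounds are uniform on the unit sphere of the span of finitely many
eigenfunctions.

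\subsection{Two uniform inequalities}

The next lemma is the only place where we use that $\kappa\notin\Z$.

\begin{lemma}\label{l:uniform}
For every $\phi\in H^{1,a}(\Omega)$,
\begin{align}
 \big\||\phi|\big\|_{H^1(\Omega)}&\le C\|\phi\|_a,\label{eq:modulus}\\
 \frac1{d_a}\int_{\Omega\cap\partial D_a}|\phi|\,dS&\le C\|\phi\|_a.
 \label{eq:arc}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:modulus} follows from the diamagnetic inequality, Lemma
\ref{l:diam}. In polar coordinates $(\rho,\theta)$ centered at $a$, the
angular component of $(i\nabla+A_a)\phi$ is
$\rho^{-1}(i\partial_\theta+\kappa)\phi$. Expanding $\phi$ in Fourier series
on each circle, we get the Hardy inequality of Laptev and Weidl \cite{LW}:
\begin{equation}\label{eq:hardy}
 \dist(\kappa,\Z)^2\int_{D(a,d_a)}\frac{|\phi|^2}{|x-a|^2}\,dx
 \le q_a(\phi,\phi).
\end{equation}
By \eqref{eq:modulus} and the extension theorem for the fixed domain
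$\Omega$, the function $|\phi|$ has an extension $f\in H^1(\R^2)$ with
$\|f\|_{H^1(\R^2)}\le C\|\phi\|_a$. The trace and Poincar\'e inequalities on
the disk $D_a$ give
\[
 \frac1{d_a}\int_{\partial D_a}|f|\,dS\le
 C\Big(\|\nabla f\|_{L^2(D_a)}+\frac1{d_a}\|f\|_{L^2(D(a,d_a))}\Big).
\]
Here $C$ is absolute, because each term is invariant under similarities and
the pairs of disks $D(a,d_a)\subset D_a$ are all similar to one another.
By \eqref{eq:hardy}, the right-hand side is at most $C\|\phi\|_a$.
\end{proof}

For fixed $a$, inequality \eqref{eq:hardy} also shows that
$(H^{1,a}(\Omega),\|\cdot\|_a)$ is complete and continuously embedded in
$H^1(\Omega,\C)$, hence compactly in $L^2(\Omega,\C)$. We fix a basis
$\{\psi_k^a\}_{k\ge1}$ of eigenfunctions of \eqref{eq:Ea}, orthonormal for
$(\cdot,\cdot)$, with $\psi_k^a$ corresponding to $\lambda_k^a$.

\section{Spectral stability}\label{s:stability}

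\begin{proof}[Proof of Proposition \ref{p:stability}]
Let $u$ range over the unit sphere of the span of the first $k$
eigenfunctions of \eqref{eq:E}. By \eqref{eq:gauge} and \eqref{eq:approx},
uniformly in $u$,
\[
 \|J_au\|=1+o(1),\qquad
 q_a(J_au,J_au)=\int_\Omega|\nabla(\chi_au)|^2\,dx\le\lambda_k+o(1).
\]
The min-max principle gives $\limsup_{d_a\to0}\lambda_k^a\le\lambda_k$.

Conversely, take a sequence of poles along which $d_a\to0$ and
$\lambda_k^a\to\mu:=\liminf_{d_a\to0}\lambda_k^a$. The functions
$v_j^a=e^{-i\Theta_a}\psi_j^a$, $1\le j\le k$, are orthonormal, and they are
bounded in $L^4(\Omega)$ by \eqref{eq:modulus}. Every smooth open set
$\omega\Subset\Omega$ is eventually contained in $\Omega_a$, and then
\eqref{eq:gauge} gives
\begin{equation}\label{eq:local}
 \int_\omega\Big|\nabla\sum_{j=1}^kz_jv_j^a\Big|^2dx\le\lambda_k^a|z|^2
 \quad\text{for all }z\in\C^k.
\end{equation}
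Thus, along a subsequence, $v_j^a\to v_j$ weakly in $H^1(\omega)$ and
strongly in $L^2(\omega)$ for every such $\omega$. By the $L^4$ bound the
convergence holds in $L^2(\Omega)$, so $v_1,\dots,v_k$ are orthonormal.
Passing to the limit in \eqref{eq:local} and letting
$\omega\uparrow\Omega$, we find that $v_j\in H^1(\Omega,\C)$ and
$\int_\Omega|\nabla\sum_jz_jv_j|^2\,dx\le\mu|z|^2$. Hence
$\lambda_k\le\mu$ by the min-max principle.
\end{proof}

\begin{remark}\label{r:annulus}
Proposition 1.1 and Theorem 1.2 of \cite{FRS} are stated for connected
Lipschitz sets, but some topological assumption is necessary. Let
$\Omega=\{1<|x|<3\}$ and $1<|a|<3/2$. On $U=\{2<|x|<3\}$ the field $A_a-A_0$
is a gradient, so the proof of \eqref{eq:hardy}, applied to circles centered
at $0$, gives $\int_U|\phi|^2\,dx\le Cq_a(\phi,\phi)$. The diamagnetic and
Poincar\'e inequalities then yield $\|\phi\|^2\le Cq_a(\phi,\phi)$, so
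$\lambda_1^a$ stays away from $\lambda_1=0$ as $|a|\to1$. This does not
affect \cite[Theorem 1.4]{FRS}, which concerns Jordan domains.
\end{remark}

\section{Expansion of the eigenvalue branches}\label{s:expansion}

Assume \eqref{eq:mult}, and let $E_n$ be the complex eigenspace of
\eqref{eq:E} for $\lambda_n$. We set
\[
 b_a(\psi,\phi)=q_a(\psi,\phi)-\lambda_n(\psi,\phi),\qquad
 h_a(u)=\int_\Omega|\nabla\chi_a|^2|u|^2\,dx,
\]
and we measure the failure of $J_au$ to solve \eqref{eq:Ea} by
\[
 \delta_a=\sup\big\{|b_a(J_au,\phi)|:u\in E_n,\ \phi\in H^{1,a}(\Omega),\
 \|u\|=\|\phi\|_a=1\big\}.
\]
All the estimates below are uniform for $u\in E_n$ with $\|u\|=1$. For
instance, $h_a(u)=O(L^{-1})$ by \eqref{eq:chi} and \eqref{eq:reg}.

\begin{lemma}\label{l:identity}
Let $u\in E_n$ and $\phi\in H^{1,a}(\Omega)$ satisfy
$\|u\|=\|\phi\|_a=1$, and let $v=e^{-i\Theta_a}\phi\in H^1(\Omega_a,\C)$.
Then, uniformly in $u$ and $\phi$,
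\begin{align}
 b_a(J_au,J_au)&=h_a(u),\label{eq:energy}\\
 b_a(J_au,\phi)&=\int_{\Omega_a}\nabla\chi_a\cdot\nabla(u\overline v)\,dx
 +O(L^{-1}).\label{eq:residual}
\end{align}
Moreover, $\delta_a=O(L^{-1/2})$.
\end{lemma}

\begin{proof}
Testing \eqref{eq:E} with $\chi_av\in H^1(\Omega,\C)$ gives
$\lambda_n(J_au,\phi)=\int_{\Omega_a}\nabla u\cdot\nabla(\chi_a\overline v)\,dx$,
while \eqref{eq:gauge} gives
$q_a(J_au,\phi)=\int_{\Omega_a}\nabla(\chi_au)\cdot\nabla\overline v\,dx$.
Subtracting, we obtain, regardless of the normalization of $\phi$,
\begin{equation}\label{eq:commutator}
 b_a(J_au,\phi)=\int_{\Omega_a}\nabla\chi_a\cdot
 (u\nabla\overline v-\overline v\nabla u)\,dx.
\end{equation}
Choosing $\phi=J_au$, so that $v=\chi_au$, and taking real parts, we get
\eqref{eq:energy}.

Since $\nabla u\in L^s(\Omega)$ with $s>2$, and $1/r$ is bounded in
$L^\tau(\Omega)$ for every $\tau<2$, the function $|\nabla u|/r$ is bounded
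in $L^t(\Omega)$ for some $t>1$. By \eqref{eq:modulus} and the Sobolev
embedding, $|v|=|\phi|$ is bounded in $L^{t'}(\Omega)$. Hence
\[
 \int_{\Omega_a}|\nabla\chi_a|\,|v|\,|\nabla u|\,dx=O(L^{-1}).
\]
As $u\nabla\overline v-\overline v\nabla u
=\nabla(u\overline v)-2\overline v\nabla u$, this proves
\eqref{eq:residual}. Finally, $u$ is bounded and
$\|\nabla v\|_{L^2(\Omega_a)}\le1$, so the term $u\nabla\overline v$
contributes $O(L^{-1/2})$ to \eqref{eq:commutator}, by \eqref{eq:chi} and
the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{p:expansion}
Let $\mu_1^a\le\dots\le\mu_m^a$ be the eigenvalues of the Hermitian form
$h_a$ on $(E_n,\|\cdot\|)$. Then
\[
 \lambda^a_{n+j-1}=\lambda_n+\mu_j^a+O(\delta_a^2+L^{-2}),
 \qquad 1\le j\le m.
\]
\end{proposition}

\begin{proof}
Let $I=\{n,\dots,n+m-1\}$. By \eqref{eq:mult} and Proposition
\ref{p:stability}, applied to the indices adjacent to $I$, there is
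$\gamma>0$ such that, for small $d_a$,
\[
 |\lambda_k^a-\lambda_n|\ge\gamma(1+\lambda_k^a)
 \quad\text{for all }k\notin I.
\]
Given $u\in E_n$ with $\|u\|=1$, write $J_au=\sum_kc_k\psi_k^a$ and put
\[
 \sigma=\sum_{k\notin I}|\lambda_k^a-\lambda_n|\,|c_k|^2,\qquad
 \phi=\sum_{k\notin I}\operatorname{sgn}(\lambda_k^a-\lambda_n)\,
 c_k\psi_k^a\in H^{1,a}(\Omega).
\]
Then $\|\phi\|_a^2\le\sigma/\gamma$ and
$\sigma=b_a(J_au,\phi)\le\delta_a\sqrt{\sigma/\gamma}$. Hence both $\sigma$
and $\sum_{k\notin I}|c_k|^2$ are $O(\delta_a^2)$. From \eqref{eq:energy},
\eqref{eq:approx}, and $\delta_a^2=O(L^{-1})$, we deduce that
\[
 \sum_{k\in I}(\lambda_k^a-\lambda_n)|c_k|^2=h_a(u)+O(\delta_a^2),\qquad
 \sum_{k\in I}|c_k|^2=1+O(L^{-1}).
\]
In particular, the linear map $u\mapsto(c_k)_{k\in I}$ is an isomorphism
from $E_n$ onto $\C^m$. Since $h_a(u)=O(L^{-1})$, we also have
\[
 \frac{\sum_{k\in I}(\lambda_k^a-\lambda_n)|c_k|^2}{\sum_{k\in I}|c_k|^2}
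 =h_a(u)+O(\delta_a^2+L^{-2}).
\]
Take the maximum over the unit sphere of a $j$-dimensional subspace of
$E_n$, and then the minimum over all such subspaces. The left-hand side
gives $\lambda^a_{n+j-1}-\lambda_n$, and $h_a(u)$ gives $\mu_j^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
In Proposition \ref{p:expansion}, both $\mu_j^a$ and $\delta_a^2$ are
$O(L^{-1})$.
\end{proof}

\section{Pole approaching a \texorpdfstring{$C^{1,\alpha}$}{C1,alpha}
boundary}\label{s:main}

Let now $\Omega$ be a Jordan domain of class $C^{1,\alpha}$; in particular,
\eqref{eq:Omega} holds. In suitable orthonormal coordinates centered at
$P_a$, the set $\Omega$ coincides in $D(P_a,r_0)$ with $\{y_2>g(y_1)\}$,
where $g(0)=0$ and $|g'(t)|\le C|t|^\alpha$. By compactness of
$\partial\Omega$, the constants $r_0$ and $C$ do not depend on $P_a$. Since
$|g(t)|+|tg'(t)|\le C|t|^{1+\alpha}$, we have
\begin{gather}
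 |(x-P_a)\cdot\nu(x)|\le Cr^{1+\alpha}
 \quad\text{for }x\in\partial\Omega,\label{eq:normal}\\
 \operatorname{length}\big(\Omega\cap\partial D(P_a,t)\big)
 =\pi t+O(t^{1+\alpha})\quad\text{for }0<t\le\diam\Omega.\label{eq:length}
\end{gather}
(Both estimates are trivial at distances from $P_a$ that are bounded below.)
The first one allows us to improve the bound on $\delta_a$.

\begin{lemma}\label{l:key}
We have $\delta_a=O(L^{-1})$.
\end{lemma}

\begin{proof}
Let $u,\phi,v$ be as in Lemma \ref{l:identity}. By \eqref{eq:normal}, the
circle $\partial D_a$ meets $\partial\Omega$ transversally for small $d_a$,
so $\Omega_a$ is Lipschitz. As $\chi_a$ is harmonic in $\Omega_a$, the
divergence theorem gives
\[
 L\int_{\Omega_a}\nabla\chi_a\cdot\nabla(u\overline v)\,dx
 =\int_{\partial\Omega\setminus D_a}
 \frac{(x-P_a)\cdot\nu}{r^2}\,u\overline v\,dS
 -\frac1{2d_a}\int_{\Omega\cap\partial D_a}u\overline v\,dS.
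\]
Recall that $u$ is bounded and $|v|=|\phi|$. The last term is $O(1)$ by
\eqref{eq:arc}. By \eqref{eq:normal}, the first term on the right is bounded
in modulus by $C\int_{\partial\Omega}r^{\alpha-1}|\phi|\,dS$. This is also
$O(1)$: for fixed $t\in(1,\frac1{1-\alpha})$, the function $r^{\alpha-1}$ is
bounded in $L^t(\partial\Omega)$, while $|\phi|$ is bounded in
$L^{t'}(\partial\Omega)$ by \eqref{eq:modulus} and the trace theorem. The
claim now follows from \eqref{eq:residual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $u\in E_n$ with $\|u\|=1$. By \eqref{eq:reg},
$|u|^2=|u(P_a)|^2+O(r^\beta)$. Integrating in polar coordinates and using
\eqref{eq:length}, we find
\[
 L^2h_a(u)=\int_{\Omega_a}\frac{|u|^2}{r^2}\,dx
 =\int_{2d_a}^{\diam\Omega}\big(\pi|u(P_a)|^2+O(t^\alpha+t^\beta)\big)
 \frac{dt}{t}=\pi L|u(P_a)|^2+O(1).
\]
The form $u\mapsto|u(P_a)|^2$ on $E_n$ has rank at most one, so its
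eigenvalues are $0$, repeated $m-1$ times, and its trace
$\sum_{j=1}^mu_{n+j-1}^2(P_a)$. By the min-max principle,
\[
 \mu_j^a=O(L^{-2})\ \text{ for }j<m,\qquad
 \mu_m^a=\frac\pi L\sum_{j=1}^mu_{n+j-1}^2(P_a)+O(L^{-2}).
\]
Since $L=|\log d_a|-\log2$, Proposition \ref{p:expansion} and Lemma
\ref{l:key} give \eqref{eq:top} and \eqref{eq:others}. Finally, if
$a\to a_0\in\partial\Omega$, then $P_a\to a_0$, and \eqref{eq:fixed} follows
because the eigenfunctions are continuous on $\overline\Omega$.
\end{proof}

\appendix
\section{}\label{s:appendix}

The first result quoted above is the Meyers-type regularity estimate for the
Neumann problem, a special case of the theorem of Gr\"oger \cite{Groger}.

\begin{lemma}\label{l:reg}
For every bounded Lipschitz domain $\Omega\subset\R^2$ there is $s>2$ with
the following property. If $f\in L^2(\Omega)$ and $u\in H^1(\Omega)$ satisfy
\[
 \int_\Omega(\nabla u\cdot\nabla w+uw)\,dx=\int_\Omega fw\,dx
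 \quad\text{for all }w\in H^1(\Omega),
\]
then $u\in W^{1,s}(\Omega)$.
\end{lemma}

Taking $f=(1+\lambda p)u$ and using Morrey's embedding gives
\eqref{eq:reg}. The second result is the diamagnetic inequality, see
\cite[Theorem 7.21]{LL}.

\begin{lemma}\label{l:diam}
Every $\phi\in H^{1,a}(\Omega)$ satisfies $|\phi|\in H^1(\Omega)$ and
$\big|\nabla|\phi|\big|\le|(i\nabla+A_a)\phi|$ a.e.\ in $\Omega$.
\end{lemma}

\end{document}
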